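\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\d{\partial}
\def\bd{\bar\partial}
\def\z{\zeta}
\def\Z{{\bar\zeta}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\eps{\varepsilon}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Exact microgeon and axial strings of the Kerr spinning particle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the electromagnetic traveling waves of the Kerr singular ring extend to exact solutions of the Einstein--Maxwell equations, at finite frequency and without averaging. Every finite sum of aligned modes of small amplitude has an algebraically special back reaction away from the axis. For the single modes of finite radiated power, whose winding numbers are $0<|n|<2$, we construct the solution up to the axis. It has a variable NUT term and contains the axial string. If the twist and the curvature of the sphere of rays stay bounded, the field equations force the resonance $\omega a=n$ of the microgeon model, at any amplitude. The recoil is then taken up by a conical singularity.
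\end{abstract}

\section{Introduction}

The Kerr--Newman solution has the gyromagnetic ratio of the electron \cite{Car}, and for $|a|>m$ its source is a naked ring. In Burinskii's microgeon model \cite{Bur0} an electromagnetic wave runs around this ring, which is assumed to hold $n=\omega a$ wavelengths. In \cite{Bur04,BurAx} he obtained such waves,
\begin{equation}
\psi=q\,Y^n e^{i\omega\tau},\label{mode}
\end{equation}
as exact Maxwell fields on a fixed Kerr background, and found that they are accompanied by singular axial strings. He indicated that the back reaction should involve the NUT parameter and a recoil, and he left open the case $n=\pm1/2$.

The obstacle to a self-consistent solution lies in the gravitational equations. Debney, Kerr and Schild \cite{DKS} integrated them only when the radiation term $\gamma$ vanishes, which excludes the waves (\ref{mode}). Later work describes the far zone of the axial string by pp-waves \cite{BurAx}, passes to the low-frequency limit \cite{BEHM}, or averages the stress tensor and neglects recoil \cite{Bur10}. Special twisting solutions with a radiating Maxwell field are known \cite{NT}, as are radiating Kerr metrics with null dust \cite{KH,Iva}. We know of no earlier exact solution that carries a wave (\ref{mode}) and tends to the Kerr metric as $q\to0$.

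Here we obtain such solutions by allowing the null congruence to be deformed by the wave. Theorem 1 gives the back reaction of an arbitrary finite sum of modes away from the axis. For one mode the problem reduces to ordinary differential equations, and Theorem 2 solves them from one half-axis to the other. This covers $n=\pm1$ and $n=\pm1/2$. Theorem 3 shows that the relation $\omega a=n$ follows from the field equations and the conditions on the axis.

We work with the known reduced equations for aligned, algebraically special fields \cite{Lind,TW,ES}.

\section{Twisting structure of the excited Kerr geometry}

Let $P>0$ and $m$ be real functions of $(u,\z,\Z)$, and let $L,\psi,\chi$ be complex ones. Put $\d=\d_\z-L\d_u$, $\cD=\d-L_u$ and $k=du+Ld\z+\bar Ld\Z$. The metric and the complex potential are
\begin{align}
ds^2&=2(r^2+\Sigma^2)P^{-2}d\z d\Z-2k\,(dr+Wd\z+\bar Wd\Z+Hk),\label{g}\\
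\cA&=\frac{\psi}{r+i\Sigma}\,k+\chi\,d\Z ,\label{A}
\end{align}
where
\begin{gather*}
2i\Sigma=P^2(\bd L-\d\bar L),\qquad W=i\d\Sigma-(r+i\Sigma)L_u,\\
K=2P^2\re\d(\bd\ln P-\bar L_u),\qquad M=P^3\im\d^2\bd^2V,\quad V_u=P,\\
H=\frac K2-r(\ln P)_u-\frac{mr+M\Sigma-|\psi|^2}{r^2+\Sigma^2}.
\end{gather*}
Here $\Sigma$ is the twist and $M$ is the NUT function. The Maxwell field is a constant multiple of $\re d\cA$. The Einstein--Maxwell equations hold wherever $r+i\Sigma\ne0$, provided that
\begin{gather}
(\d-2L_u)\psi=0,\qquad \d\chi=P^{-2}\psi,\label{max}\\
(\d-3L_u)(m+iM)=2\psi\bar\chi_u,\label{e1}\\
P\,[P^{-3}(m+iM)]_u=P\,\cD^2\bar\cD^2P-|\cD^2P|^2-|\chi_u|^2.\label{e2}
\end{gather}
This is the system of \cite[Ch.~30]{ES}, also displayed in \cite[Eqs.~(3)--(15)]{Iva}.\footnote{In the notation used there, $\psi=\sqrt\kappa\,\Phi_1^0$ and $\chi_u=-\sqrt\kappa\,\Phi_2^0/P$. The second Maxwell equation there is the $u$-derivative of ours, since $\d_u\d=\cD\d_u$. The term $\gamma$ of \cite{DKS} is proportional to $\chi_u$. The potential (\ref{A}) has the same form as in \cite{Bur04}.} The Kerr--Schild solutions of \cite{DKS} have $M=0$.

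The imaginary part of (\ref{e2}) is the $u$-derivative of the definition of $M$, so it holds identically. The function $V$ can be eliminated. With $w=\Sigma/P^2$ we have $[\d,\bd]=2iw\d_u$, and expanding $[\d^2,\bd^2]V$ gives
\begin{equation}
M=P^3\left[\d\bd(wP)+\d(w\bar\cD P)+\bd(w\cD P)+w\bar\cD\cD P\right].\label{M}
\end{equation}

From now on we take $\z=(s+i\phi)/\sqrt2$ and $L=-iN/\sqrt2$ with real $N$. Then
\[
k=du+Nd\phi,\qquad \sqrt2\,\d=\d_s-i\d_\phi+iN\d_u,\qquad w=-N_s/2 .
\]
The Kerr solution has $m=m_0$, $P=\cosh s$ and $N=-a/\cosh^2s$. Setting $x=\tanh s=-\cos\theta$, one finds $\Sigma=a\cos\theta$, $K=1$ and $M=0$. The operator $\d$ annihilates $Y=e^{-i\phi}\tan\frac\theta2$ and $\tau=u-ia\cos\theta$. Hence (\ref{max}) has on this background the solutions
\begin{equation}
\psi_1=\sum_jq_jY^{n_j}e^{i\omega_j\tau},\qquad
\chi_1=\sqrt2\sum_j(x-x_j)\,q_jY^{n_j}e^{i\omega_j\tau}.\label{test}
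\end{equation}
The sums are finite, $n_j,\omega_j$ are real, and $q_j,x_j$ are complex constants. Up to the orientation of $\phi$, these are the excitations of \cite{Bur04}.

\section{Solutions of the Einstein--Maxwell equations}

We first keep away from the axis, which lies at $s=\pm\infty$.

\begin{theorem}
Fix $m_0$, $a$, a field (\ref{test}) and a number $S>0$. For all small real $\lambda$, equations (\ref{max})--(\ref{e2}) have a solution defined for $|s|\le S$ and all $u,\phi$. It is analytic in $\lambda$. The functions $P,N,m$ differ from their Kerr values by $O(\lambda^2)$, and $(\psi,\chi)=\lambda(\psi_1,\chi_1)+O(\lambda^3)$, uniformly. If all $n_j$ are integers, the solution is $2\pi$-periodic in $\phi$.
\end{theorem}

\noindent{\it Proof.} We treat $s$ as the evolution variable. Equations (\ref{max}) give $\psi_s$ and $\chi_s$. With $\Delta=\d_\phi-N\d_u-3N_u$, equation (\ref{e1}) splits into
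\[
m_s=-\Delta M+2\sqrt2\,\re(\psi\bar\chi_u),\qquad
M_s=\Delta m+2\sqrt2\,\im(\psi\bar\chi_u).
\]
By (\ref{M}), $M$ is of second order in $P$ and of third order in $N$, and it contains $N_{sss}$ only in the term $-P^4N_{sss}/4$. So the second equation gives $N_{ssss}$.

The real part of (\ref{e2}) contains $PP_{ssss}/4$. Every fourth derivative of $N$ in it includes a $\d_u$. So this equation gives $P_{ssss}$.

We have obtained a system in Cauchy--Kovalevskaya normal form, of order four in $P,N$ and order one in $m,\psi,\chi,\bar\psi,\bar\chi$. Its right sides are analytic for $P\neq0$ and do not contain $s,u,\phi$ explicitly. We complexify it, regarding the barred functions as independent unknowns.

Let $U(s)$ be the Cauchy data at $s$ minus their Kerr values. Let $\|U\|_R$ be the supremum of $|U|$ in the strip $|\im u|,|\im\phi|<R$. The majorant proof of the Cauchy--Kovalevskaya theorem \cite{John} supplies constants $h,\delta,C>0$, uniform in $|s_0|\le S$, with the following property. Data $U(s_0)$ that are holomorphic and bounded by $\delta$ in a unit bidisc determine a unique holomorphic solution, with $|U|\le C$, in the concentric polydisc of radius $2h$. This solution depends holomorphically on parameters in the data.

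The constants do not depend on the center of the bidisc, because the Kerr solution depends only on $s$. The local solutions agree on overlaps by uniqueness. Zero data give $U=0$, so the Schwarz lemma, applied to multiples of the data, yields
\[
\|U(s)\|_{R-1}\le\frac C\delta\,\|U(s_0)\|_R
\qquad\text{if }|s-s_0|\le h,\quad \|U(s_0)\|_R\le\delta .
\]

At $s=0$ take the Kerr data for $P,N,m$ and the data $\lambda(\psi_1,\chi_1)$ for the field. These are finite trigonometric sums, so $\|U(0)\|_R=O(\lambda)$ for every $R$. Choose $R>S/h+2$. For small $\lambda$ the step can be repeated until $s=\pm S$ is reached.

Uniqueness gives reality and periodicity. Together with the symmetry $(\psi,\chi)\to-(\psi,\chi)$, it also shows that $P,N,m$ are even in $\lambda$ and that $\psi,\chi$ are odd. The linear terms of $\psi,\chi$ solve (\ref{max}) on the Kerr background with the data of (\ref{test}), and so they equal (\ref{test}). $\square$

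\medskip
The theorem applies in particular to the charged combination $n=-1,0,1$ singled out in \cite{Bur04}. The allowed amplitude depends on $S$, however, so the axis needs a separate treatment.

Consider one mode with $\omega\ne0$, writing $x_0$ for its constant $x_j$. The radiated power per solid angle is $Q/4\pi$, where $Q=P^2|\chi_u|^2$. On the Kerr background
\[
Q=2\omega^2|q|^2\,|x-x_0|^2(1+x)^{n-1}(1-x)^{-n-1}e^{-2\omega ax}.
\]
This is integrable exactly when $0<|n|<2$ and $x_0={\rm sign}\,n$. The reflection $x\to-x$ reverses the signs of $n$ and $\omega$, so we take $n>0$ and $x_0=1$.

The stress tensor of one mode does not depend on the phase $\omega u-n\phi$. We therefore let $P$ and $N$ depend on $s$ alone, define $F=P^{-2}$ and $dx=Fds$, and set
\begin{equation}
m=m_0-cu,\qquad \psi=|\psi|(x)\,e^{i(\omega u-n\phi)},\qquad \chi=\sqrt2\,(x-1)\psi ,\label{ans}
\end{equation}
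with constant $c$. Primes will denote $d/dx$. The fields (\ref{g}), (\ref{A}) become
\begin{align}
ds^2&=(r^2+\Sigma^2)\Big(\frac{dx^2}F+Fd\phi^2\Big)-2k\,(dr-F\Sigma'd\phi+Hk),\label{g2}\\
\cA&=\psi\Big[\frac{k}{r+i\Sigma}-(1-x)\Big(\frac{dx}F-i\,d\phi\Big)\Big].\label{A2}
\end{align}
Here $K$ is the Gaussian curvature of $dx^2/F+Fd\phi^2$, the metric on the sphere of rays, and
\[
\Sigma=-\tfrac12N',\qquad K=-\tfrac12F'',\qquad M=K\Sigma+\tfrac12(F\Sigma')'.
\]

Introduce
\[
\nu=\omega N,\qquad E=2\omega^2|\psi|^2,\qquad G=FF''',\qquad T=F^2\nu''',
\]
so that $Q=(1-x)^2E/F$. The first equation (\ref{max}) reads $F(\ln|\psi|)'=n+\nu$, and the second then holds identically. Since $P\d^2\bd^2P-|\d^2P|^2=\frac12K_{\z\Z}$, equation (\ref{e2}) becomes $-c=\frac14(FK')'-Q$. Equation (\ref{e1}) becomes
\begin{equation}
\omega FM'=c\nu+2(1-x)E.\label{nut}
\end{equation}
Differentiating $4\omega M=F''\nu'-(F\nu'')'$ gives $4\omega FM'=G\nu'-T'$. The full Einstein--Maxwell system is thus reduced to
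\begin{align}
E'&=2(n+\nu)E/F,\label{o1}\\
G'&=8(c-Q),\label{o2}\\
T'&=G\nu'-4c\nu-8(1-x)E.\label{o3}
\end{align}
The frequency has dropped out of these equations.

\section{Axial strings}

We place the half-axes at $x=\pm1$ and give $\phi$ the period $2\pi$. The sphere of rays then has area $4\pi$, which fixes the scale of $u$. The total radiated power and the rotation parameter are defined by
\begin{equation}
p=\frac12\int_{-1}^1Q\,dx,\qquad a=-\frac34\int_{-1}^1N\,dx.\label{pa}
\end{equation}
For the Kerr metric this is the usual $a=J/m$. We impose
\begin{equation}
F(\pm1)=0,\qquad \nu(\pm1)=0,\qquad F'(-1)=2,\qquad G(-1)=T(-1)=0.\label{bc}
\end{equation}
The conditions on $\nu$ exclude Misner strings, and $F'(-1)=2$ excludes a conical defect at $\theta=0$. We also put $c=\alpha p$, so that $\alpha$ is the fraction of the radiated energy taken from the mass.

\begin{theorem}
Let $0<n<2$ and $\omega\ne0$, and let $m_0,a,\alpha$ be real. For all small $q>0$, equations (\ref{o1})--(\ref{o3}) have a solution on $-1<x<1$ with $F>0$, $p<\infty$, $c=\alpha p$ and $|\psi|(0)=q$, which satisfies (\ref{pa}) and (\ref{bc}). The functions $F,\nu$ are convergent power series in $\eps=2\omega^2q^2$. As $q\to0$, the metric tends to the Kerr metric and $\psi/q$ tends to $Y^ne^{i\omega\tau}$, locally uniformly off the axis and the ring. Moreover:
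\begin{itemize}
\item[(i)] with $\beta=-F'(1)=2+O(\eps)$, one has $|\psi|\sim{\rm const}\,(1-x)^{-n/\beta}$ as $x\to1$;
\item[(ii)] the NUT function $M$ is not constant;
\item[(iii)] for $n=1$, the metric and the field are smooth across the half-axis $x=-1$, wherever $r+i\Sigma\neq0$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} Put $F_0=1-x^2$ and $\nu_0=-\omega aF_0$. Consider the Banach space of complex pairs $(F,\nu)$ that are continuous on $[-1,1]$ and vanish at both ends, with $F\in C^1[-1,1]$, $\nu\in C^1[-1,1)$ and finite norm
\[
\sup|F'|+\sup\,(1-x)^{1/2}|\nu'| .
\]
Choose $0<\delta<1/2$ with $n(1+2\delta)<2$, and put
\[
\eta=\min\{\tfrac12,\ n(1-2\delta),\ 2-n(1+2\delta)\}>0 .
\]
Below, $C$ denotes constants that depend only on $n,\omega a,\alpha,\delta$.

In the ball of radius $\delta$ about $(F_0,\nu_0)$ we have $|F-F_0|\le\delta F_0$. Hence $|F_0/F-1|\le2\delta$ and $|\nu/F|\le C(1-x)^{-1/2}$. For a pair in this ball, define
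\[
E=\eps\exp\int_0^x\frac{2(n+\nu)}F\,dx .
\]
Define $Q$, $p$ and $c=\alpha p$ from $E$ as above. Define $G$ and $T$ by integrating (\ref{o2}) and (\ref{o3}) from $x=-1$ with zero initial values.

Since $\int_0^x2\,dx/F_0=\ln\frac{1+x}{1-x}$, we get
\[
|E|\le C|\eps|(1+x)^{n(1-2\delta)}(1-x)^{-n(1+2\delta)}\le C|\eps|(1+x)^\eta(1-x)^{\eta-2}.
\]
It follows in turn that
\begin{equation}
\begin{gathered}
|Q|\le C|\eps|(1-x^2)^{\eta-1},\qquad |c|\le C|\eps|,\qquad |G|\le C|\eps|(1+x)^\eta,\\
|T'|\le C|\eps|(1+x)^\eta(1-x)^{\eta-1},\qquad |T|\le C|\eps|(1+x)^{1+\eta}.
\end{gathered}\label{est}
\end{equation}
Therefore
\begin{equation}
\Big|\frac GF\Big|\le C|\eps|\frac{(1+x)^{\eta-1}}{1-x},\qquad
\Big|\frac T{F^2}\Big|\le C|\eps|\frac{(1+x)^{\eta-1}}{(1-x)^2}.\label{est2}
\end{equation}

Now define a new pair by
\begin{gather*}
\tilde F'''=G/F,\qquad \tilde F(\pm1)=0,\qquad \tilde F'(-1)=2,\\
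\tilde\nu'''=T/F^2,\qquad \tilde\nu(\pm1)=0,\qquad \int_{-1}^1\tilde\nu\,dx=-\tfrac43\omega a .
\end{gather*}
Each function is a triple integral from $x=-1$ plus a quadratic polynomial, and the three conditions fix that polynomial uniquely. By (\ref{est2}), both $(\tilde F-F_0)''$ and $(\tilde\nu-\nu_0)'$ are bounded by $C|\eps|(1+|\ln(1-x)|)$. So the new pair belongs to the space and lies within $C|\eps|$ of $(F_0,\nu_0)$.

The quantities $E,Q,c,G,T$ are all linear in $\eps$. The map therefore has the form
\[
(F,\nu)\mapsto(F_0,\nu_0)+\eps\,\Psi(F,\nu),
\]
where $\Psi$ is bounded and holomorphic in the ball. By Cauchy's inequality, $\Psi$ is Lipschitz in the ball of radius $\delta/2$. For small complex $\eps$ the map is a contraction of this smaller ball and has there a unique fixed point.

The fixed point is a uniform limit of iterates, so it is holomorphic in $\eps$. For $\eps>0$ it is real, with $F,E>0$ in the interior. It solves (\ref{o1})--(\ref{bc}), and is analytic in $x$ in the interior. At $\eps=0$ it is the Kerr pair, for which $E/\eps=|Y^ne^{i\omega\tau}|^2$. This proves existence and the stated limit.

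For (i), the logarithmic bound on $F''$ shows that $1/F-1/[\beta(1-x)]$ is integrable at $x=1$. So is $\nu/F$. Equation (\ref{o1}) then gives $E\sim{\rm const}\,(1-x)^{-2n/\beta}$, with a positive constant.

For (ii), note that $\nu=O((1-x)|\ln(1-x)|)$. By (i), the last term in (\ref{nut}) dominates near $x=1$, so $M'\ne0$ there.

For (iii), put $t=1+x$ and $F=tf$, so that $f=2$ at $t=0$. By (\ref{est2}), $F,\nu\in C^2$ up to $t=0$. Suppose that $F,\nu\in C^j$ with $j\ge2$. For $n=1$,
\[
\Big(\ln\frac Et\Big)'=\frac{2+2\nu-f}{tf}\in C^{j-2}.
\]
Hence $E/t$, $Q$, $G/t$, $T'/t$ and $T/t^2$ belong in turn to $C^{j-1}$. So do $F'''=(G/t)/f$ and $\nu'''=(T/t^2)/f^2$. By induction, $F$, $\nu$ and $E/t>0$ are smooth.

Use $y=\sqrt t\,e^{-i\phi}$ as a complex coordinate near the pole. The metric $dx^2/F+Fd\phi^2$ is smooth there because $f=2$ at $t=0$. The forms $Nd\phi$ and $F\Sigma'd\phi$ are smooth as well. Finally, $\psi/y$ is smooth, and so is
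\[
y\Big(\frac{dx}F-i\,d\phi\Big)=dy+\frac{2-f}{2tf}\,y\,dt .
\]
Thus (\ref{g2}) and (\ref{A2}) are smooth. $\square$

\medskip
Statement (ii) confirms the expectation of \cite{Bur04} that the wave produces a NUT term and takes the metric out of the Kerr--Schild class. The metric is single-valued for every $n$. The field is single-valued for $n=1$. For $n=1/2$ and $n=3/2$ it changes sign on a circuit around the axis, so the half-integer excitations are exact solutions whose field lives on the double cover.

Statement (i) describes the axial string. At large $r$, the distance from the half-axis $x=1$ is $\rho\simeq2r\sqrt{(1-x)/\beta}$, and the leading term of the potential is
\begin{equation}
\cA\simeq{\rm const}\ r^{\mu-1}\rho^{-\mu}e^{i(\omega u-n\phi)}du,\qquad \mu=2n/\beta .\label{pp}
\end{equation}
For $n=1$ and $\beta=2$ this is the undamped pp-wave of \cite{Bur04}. The back reaction changes its exponent through $\beta$.

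\section{Resonance of the circular string}

So far the frequency has been independent of the size of the ring. The two are related by a conservation law. Equations (\ref{o1}) and (\ref{o2}) give
\[
G\nu'=(G\nu)'-8c\nu+8Q\nu,\qquad 8Q\nu=4(1-x)^2E'-8nQ .
\]
Substituting these in (\ref{o3}) and using $(1-x)^2E=FQ$, we obtain
\begin{equation}
(T-G\nu-4FQ)'=-12c\nu-8nQ.\label{cons}
\end{equation}

\begin{theorem}
Let $F,E>0$ and $\nu$ solve (\ref{o1})--(\ref{o3}) on $-1<x<1$, with any amplitude and with $p<\infty$. Suppose that $F\in C^1[-1,1]$ has simple zeros at the ends and that $\nu\to0$ there. If $K$ and $\Sigma$ are bounded, then
\begin{equation}
c=p,\qquad \omega a=n,\qquad F'(-1)^2-F'(1)^2=16\int_{-1}^1xQ\,dx.\label{res}
\end{equation}
Conversely, the solutions of Theorem 2 with $\alpha=1$ and $\omega a=n$ have bounded $K$ and $\Sigma$.
\end{theorem}

\noindent{\it Proof.} By (\ref{o2}), $G$ has finite limits at the ends. A nonzero limit would give $F'''$ a simple pole and make $K$ unbounded. Hence $G(\pm1)=0$, and integrating (\ref{o2}) gives $c=p$.

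The right side of (\ref{o3}) is integrable, since $\nu'$ is bounded and $(1-x)E=FQ/(1-x)\le CQ$. So $T$ also has limits at the ends. A nonzero limit would give $\nu'''$ a double pole and make $\Sigma$ unbounded. Hence $T(\pm1)=0$.

By (\ref{cons}), $FQ$ has limits at the ends. They vanish, because $Q$ is integrable while $1/F$ is not. Integrating (\ref{cons}) and using (\ref{pa}) gives $0=16(c\,\omega a-np)$. Since $c=p>0$, we get $\omega a=n$.

For the last relation, integrate $G=(FF''-\frac12F'^2)'$ over $[-1,1]$ and compare with $\int G\,dx=-\int xG'dx=8\int xQ\,dx$.

For any solution of Theorem 2, the bounds (\ref{est}) show that $FQ$ vanishes at the ends. The same two integrations then give
\[
G(1)=16(c-p),\qquad T(1)=16(c\,\omega a-np).
\]
By (\ref{est}), $G$ and $T$ differ from these values by $O(\eps(1-x)^\eta)$. Integrating $F'''=G/F$ and $\nu'''=T/F^2$, we find as $x\to1$
\begin{equation}
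K=\frac{8(c-p)}\beta\ln(1-x)+O(1),\qquad
\Sigma=\frac8{\beta^2}\Big(ca-\frac{np}\omega\Big)\ln(1-x)+O(1).\label{log}
\end{equation}
Both logarithms vanish when $\alpha=1$ and $\omega a=n$. At $x=-1$, both functions are bounded by (\ref{est2}). $\square$

\medskip
The relations (\ref{res}) express the balance of energy, angular momentum and momentum. The wave carries the angular momentum $n/\omega$ per unit energy, while a ring of fixed radius gives up $a$ per unit mass. When the energies or the angular momenta fail to balance, the difference appears on the axial string as the logarithms (\ref{log}). For example, $\alpha=0$ gives an exactly stationary metric with a time-periodic Maxwell field, which is fed along the string.

We call the solution with $\alpha=1$ and $\omega a=n$ the resonant microgeon. For it the integrations leading to (\ref{log}) give $\Sigma=-ax+O(\eps)$ uniformly on $[-1,1]$, and also in $C^1$ on interior intervals. So $\Sigma$ has exactly one zero, and the locus $r=\Sigma=0$ remains a single ring. In the Kerr limit, where $a=J/m$, the value $J=\hbar/2$ gives $\hbar\omega=m$ for $n=1/2$ and $\hbar\omega=2m$ for $n=1$.

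The recoil can be computed explicitly. For $n=\omega a=1$ one has $Q=\eps e^{-2x}+O(\eps^2)$ in $L^1$, and (\ref{res}) gives
\[
c=p=\tfrac12\eps\sinh2+O(\eps^2),\qquad \beta=2+(e^2+3e^{-2})\,\eps+O(\eps^2).
\]
The axial string thus has the angle excess $\pi(\beta-2)>0$. It acts as a strut, like the conical singularity of the C-metric \cite{KW}. To leading order its force $(\beta-2)/8$ equals the radiated momentum per unit time, $-\frac12\int xQ\,dx$. Since $\beta>2$, the exponent in (\ref{pp}) is $\mu<1$. The axial wave, undamped on the fixed background, therefore decays slowly with $r$ in the exact solution.

Some limitations should be noted. Existence has been proved only for small amplitude, although Theorem 3 holds at any amplitude. The resonant microgeon loses mass at a constant rate, so $m>0$ only for $u<m_0/p$. We have not continued the solutions with several modes up to the axis. The ring and the axial string also remain singular. Their regularization by a superconducting source, proposed in \cite{Bur04,BurAx}, is still open, and the solutions found here provide exact exterior fields for that problem.

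\end{document}
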